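\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title[Long gaps in sums of pseudo $s$-th powers]{Long gaps in sumsets of pseudo $s$-th powers:\\ the exact range of the coin-tossing model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a pseudo $s$-th power sequence, $s\ge2$, and let $\lambda_s=\Gamma^s(1/s)/(s^ss!)$. We show that $sA$ can be coupled with a coin-tossing sequence of the same density, so that their gaps longer than $c\log n$ near $n$ eventually coincide, if and only if $c>(1-1/s)/\lambda_s$. We deduce an integral test for the gaps of $sA$, the asymptotic law of the largest gap up to $x$, and its almost sure upper and lower envelopes.
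\end{abstract}
\subjclass[2020]{11B83, 60F15}
\keywords{Pseudo $s$-th powers, gaps in sumsets, coupling}
\maketitle

\section{Introduction}

In the model of Erd\H os and R\'enyi \cite{ER}, a sequence of \emph{pseudo $s$-th powers} is a random set $A$ which contains each positive integer $a$, independently, with probability $p_a=\frac1s a^{-1+1/s}$. By the work of Goguel \cite{G} and Landreau \cite{L}, the number of representations of a large integer as a sum of $s$ elements of $A$ is asymptotically Poisson with parameter $\lambda_s=\Gamma^s(1/s)/(s^ss!)$, and the sumset $sA=\{b_1<b_2<\cdots\}$ has almost surely the density $1-e^{-\lambda_s}$. Cilleruelo and Deshouillers \cite{CD} proved that, almost surely,
\begin{equation}\label{CD}
\limsup_{n\to\infty}\frac{b_{n+1}-b_n}{\log b_n}=\frac1{\lambda_s}.
\end{equation}
With Lambert and Plagne \cite{CDLP}, they found the same constant for additive complements of $sA$, and discussed second order terms in that problem. We know of no earlier refinement of \eqref{CD} itself.

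Let $S$ be the \emph{coin-tossing sequence} which contains each positive integer independently with probability $1-e^{-\lambda_s}$. It is observed in \cite{CD}, as a heuristic, that $S$ also satisfies \eqref{CD}. We show that the long gaps of $sA$ can be taken to be exactly those of $S$, in position and in length, and we determine how long they must be for this to hold.

A \emph{gap} of a set is a pair $b<b'$ of consecutive elements. We say that it \emph{ends} at $b'$, and that it is \emph{$c$-long} if $b'-b>c\log b'$.

\begin{theorem}\label{main}
Let $s\ge2$ and $c_s=(1-1/s)/\lambda_s$.
\begin{itemize}
\item[i)] If $c>c_s$, then $A$ and $S$ can be defined on one probability space so that, almost surely, $sA$ and $S$ have the same $c$-long gaps with finitely many exceptions. The probability that an exception ends beyond $x$ is $O(x^{-\kappa})$, where $\kappa=\kappa(s,c)>0$.
\item[ii)] If $0<c\le c_s$, then the sets of $c$-long gaps of $sA$ and of $S$ have mutually singular laws, and under every coupling there are almost surely infinitely many exceptions.
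\end{itemize}
\end{theorem}

Since $c_s<1/\lambda_s$, part i) covers the extreme gaps. It gives the following sharp forms of \eqref{CD}, where $G(x)=\max\{b_{n+1}-b_n:\ b_{n+1}\le x\}$.

\begin{theorem}\label{max}
Let $s\ge2$.
\begin{itemize}
\item[i)] For nondecreasing $\psi$, the probability that $b_{n+1}-b_n>\psi(b_{n+1})$ for infinitely many $n$ is $0$ if $\sum_me^{-\lambda_s\psi(m)}$ converges, and $1$ otherwise.
\item[ii)] As $x\to\infty$, uniformly in the integer $k$,
$$P(G(x)\le k)=\exp\big(-(1-e^{-\lambda_s})\,x\,e^{-\lambda_sk}\big)+o(1).$$
\item[iii)] Almost surely,
\begin{gather*}
\limsup_{x\to\infty}\frac{\lambda_sG(x)-\log x}{\log\log x}=1,\\
\liminf_{x\to\infty}\big(\lambda_sG(x)-\log x+\log\log\log x\big)=\log(1-e^{-\lambda_s}).
\end{gather*}
\end{itemize}
\end{theorem}

For coin tossing, results like Theorem \ref{max} are classical \cite{ERe,GO,GSW}. The question answered by Theorem \ref{main} has been studied for the late points of a random walk \cite{MS,PRS}. Heuristically, the threshold $c_s$ is where the number of $c$-long gaps up to $x$, about $x^{1-c\lambda_s}$, reaches the number $x^{1/s}$ of elements of $A$ which determine them.

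To prove Theorem \ref{main} i) we show that a long gap at $n$ carries very little information on all the earlier long gaps together. Conditioning on a gap at $n$ is undone by planting a few representations (Lemma \ref{plant}). Their effect on the earlier gaps can be imitated by switching on a few elements which influence nothing else (Lemma \ref{switch}), and this change is hidden by the randomness of those elements (Lemma \ref{key}).

\section{Notation and general lemmas}

\subsection{Notation}
Intervals are intervals of integers. Implied constants may depend on $s$, $c$ and the fixed parameters $\delta,\eta,k$ below.
\begin{itemize}
\item[i)] We put $\lambda=\lambda_s$ and $w(\omega)=\prod_{a\in\omega}p_a=P(\omega\subset A)$.
\item[ii)] As in \cite{CD}, $\Omega_z$ is the family of sets $\{x_1,\dots,x_r\}$ such that $z=k_1x_1+\dots+k_rx_r$ for some positive integers $k_i$ with sum $s$, and $\omega\sim\omega'$ means that $\omega,\omega'$ are distinct and intersect. We put $\Omega_J=\bigcup_{z\in J}\Omega_z$.
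\item[iii)] The members of $\Omega_z$ with $s$ elements form the family $\Omega_z^*$; they lie in no other $\Omega_{z'}$. A set is \emph{$y$-proper} if it has $s$ elements, all larger than $y$.
\item[iv)] We write $d$ for the total variation distance and, for discrete laws, $H^2(\mu,\nu)=\sum_u(\sqrt{\mu(u)}-\sqrt{\nu(u)})^2$. Recall that $H$ is a metric which does not increase under maps, that $H^2$ is jointly convex and subadditive on products, and that
$$d^2\le H^2\le 2d,\qquad H^2(\mu,\nu)\le\int(d\mu/d\nu)^2\,d\nu-1.$$
In these distances a random variable stands for its law, and $(X\mid E)$ is the law of $X$ given $E$.
\end{itemize}

\subsection{Probabilistic lemmas}
We use two inequalities from \cite{AS}. \emph{Harris's inequality} says that, for independent variables, an increasing event and a decreasing event are negatively correlated. \emph{Janson's inequality} says that, for a random set $B$ with independent elements and a finite family of sets $\omega$,
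$$P(\text{no }\omega\text{ lies in }B)\le\exp\Big(-\sum_\omega P(\omega\subset B)+\sum_{\omega\sim\omega'}P(\omega\cup\omega'\subset B)\Big).$$

\begin{theorem}[Goldstein \cite{Go}; see also {\cite[Chapter 4]{T}}]\label{gold}
Any two random sequences of integers $(X_m)$, $(Y_m)$ can be coupled so that, for every $x$,
$$P(X_m\ne Y_m\text{ for some }m>x)=d\big((X_m)_{m>x},(Y_m)_{m>x}\big).$$
\end{theorem}

The next lemma is a simple form of the estimates of Kabanov, Liptser and Shiryaev \cite{KLS}.

\begin{lemma}\label{chain}
Let $L_m,L_m^*$ $(m\ge1)$ take finitely many values each, the $L_m^*$ being independent with laws $q_m$. Put $h_m=H^2((L_m\mid L_1,\dots,L_{m-1}),q_m)$. Then
$$d\big((L_m)_{m>x},(L_m^*)_{m>x}\big)\le2\Big(\sum_{m>x}\E h_m\Big)^{1/3}.$$
\end{lemma}
\begin{proof}
It suffices to treat finitely many indices. Put $\varepsilon=\sum_{m>x}\E h_m$ and let $t>0$. Let $\mu$ be the law of the process which follows the transition laws of $L$ as long as $\sum_{x<j\le m}h_j\le t$, and the laws $q_m$ afterwards. By Markov's inequality, $d(L,\mu)\le\varepsilon/t$. Let $\nu$ be the law of the process which follows $L$ up to time $x$, and the laws $q_m$ afterwards.

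Along every path, the values of $H^2$ between the transition laws of $\mu$ and $\nu$ have sum at most $t$. Since $(1-h/2)(1-(t-h)/2)\ge1-t/2$ for $0\le h\le t$, induction on the number of steps gives $\sum_u\sqrt{\mu(u)\nu(u)}\ge1-t/2$. Hence $d(\mu,\nu)\le H(\mu,\nu)\le\sqrt t$. Take $t=\varepsilon^{2/3}$.
\end{proof}

\begin{lemma}\label{mom}
Let $B$ be a random set with independent elements, let $\omega_i$ be finitely many sets of size at most $s$, and let $u_i\ge0$. If $\sum_iu_iP(\omega_i\setminus X\subset B)\le M$ whenever $|X|\le ks$, then $\E\big(\sum_iu_i\mathbf 1_{\omega_i\subset B}\big)^k\le M^k$.
\end{lemma}
\begin{proof}
Expand the power and sum over $i_k,\dots,i_1$ in this order, taking $X=\omega_{i_1}\cup\dots\cup\omega_{i_{j-1}}$ in the sum over $i_j$.
\end{proof}

\subsection{A technical lemma}
We need versions of the estimates of \cite{CD} in which the elements of an arbitrary set $X$ carry no weight.

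\begin{lemma}\label{tech}
Let $X$ be a finite set of positive integers, $z\ge2$ and $y\ge1$.
\begin{itemize}
\item[i)] We have $\sum_{\omega\in\Omega_z}w(\omega\setminus X)\ll(1+|X|)^s$.
\item[ii)] If $\alpha=1-1/s+\delta$ with $\delta>0$, then
$$\sum_{z>y}z^{-\alpha}\sum_{\omega\in\Omega_z,\ \omega\cap X\ne\emptyset}w(\omega\setminus X)\ll(1+|X|)^sy^{-\delta}.$$
\item[iii)] Uniformly in $z'$,
$$\sum_{\tau\in\Omega_z^*}\ \sum_{\omega\in\Omega_{z'},\ \omega\sim\tau}w(\tau)\,w(\omega\setminus(\tau\cup X))\ll(1+|X|)^sz^{-1/s}\log z.$$
\item[iv)] If $y\le z/2$, the sum of $w(\omega)$ over the $y$-proper $\omega\in\Omega_z$ is $\lambda+O((y/z)^{1/s})$, and the sum over the other $\omega\in\Omega_z$ is $O((y/z)^{1/s})$.
\end{itemize}
\end{lemma}
\begin{proof}
For positive integers $k_i$ with sum at most $s$ we have, as in \cite[Lemma 1]{CD},
\begin{equation}\label{basic}
\sum_{k_1x_1+\dots+k_rx_r=z}p_{x_1}\cdots p_{x_r}\ll z^{-1+r/s},
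\end{equation}
because some $x_i$ is at least $z/s$ and is determined by the others. Now prescribe the multiplicities $k_a\ge0$, not all zero, with which the elements $a\in X$ occur in a representation of $z$. There are at most $(1+|X|)^s$ choices. At most $s-1$ summands remain, so the corresponding sets $\omega$ satisfy
\begin{equation}\label{root}
\sum_\omega w(\omega\setminus X)\ll\Big(1+\Big|z-\sum_{a\in X}k_aa\Big|\Big)^{-1/s}.
\end{equation}

i) This follows from \eqref{basic} and \eqref{root}.

ii) We need $\sum_{z>y}z^{-\alpha}(1+|z-u|)^{-1/s}\ll y^{-\delta}$, uniformly in $u$. The terms with $|z-u|\le y$ give $O(y^{-\alpha+1-1/s})$. Each other term is at most $z^{-1-\delta}+|z-u|^{-1-\delta}$, and these also sum to $O(y^{-\delta})$.

iii) Write $\tau=\{x_1>\dots>x_s\}$ and apply \eqref{root} to $\tau\cup X$. Let $k_i$ be the multiplicity of $x_i$. Since $\omega\sim\tau$, the $k_i$ are neither all zero nor all positive, so $k_j\ne k_1$ for some $j$. Eliminating $x_1\ge z/s$, we are left with $O((1+|X|)^s)$ sums of the form
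$$z^{-1+1/s}\sum_{x_2,\dots,x_s\le z}(x_2\cdots x_s)^{-1+1/s}\Big(1+\Big|u-\sum_{i\ge2}(k_i-k_1)x_i\Big|\Big)^{-1/s}.$$
As $x^{-1+1/s}t^{-1/s}\le1/x+1/t$, the sum over $x_j$ is $O(\log z)$. The other variables contribute $O(z^{(s-2)/s})$.

iv) Write $(1-t)^{-1/s}=\sum_{a\ge0}g_at^a$. Then $g_a=sp_a(1+O(1/a))/\Gamma(1/s)$ for $a\ge1$, and $\sum_{x_1+\dots+x_s=z}g_{x_1}\cdots g_{x_s}=1$. By \eqref{basic}, the terms with a zero or repeated $x_i$ contribute $O(z^{-1/s})$. The errors $O(1/a)$ contribute $\ll\sum_{a<z}a^{-1}p_a(z-a)^{-1/s}\ll z^{-1/s}$. Hence $\sum_{\omega\in\Omega_z^*}w(\omega)=\lambda+O(z^{-1/s})$. Finally, the sets with fewer than $s$ elements have total weight $O(z^{-1/s})$, and by \eqref{root} those with an element $a\le y$ have total weight $\ll z^{-1/s}\sum_{a\le y}p_a\ll(y/z)^{1/s}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Planting representations}
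Fix $0<\eta<1/(4s)$. Let $n$ be large and let
$$y=n^\eta,\qquad\vartheta=n^{\eta-1/s},\qquad J\subset[n,3n],\qquad|J|\le(4/\lambda)\log n.$$
In this subsection and the next, $A$ stands for $A\cap[1,3n]$. Let $F=\{sA\cap J=\emptyset\}$ and let $A_0$ have the law $(A\mid F)$.

Let $\cP$ be the family of $y$-proper members of $\Omega_J$, and put $v(\tau)=\prod_{a\in\tau}p_a/(1-p_a)\le2^sw(\tau)$. Independently of everything else, let $\cW$ contain each $\tau\in\cP$ independently with probability $v(\tau)/(1+v(\tau))$. Let $W$ be the union of the members of $\cW$. Since $|\cW|$ is a sum of independent indicators with total mean $O(\log n)$, we have, for fixed $k$,
\begin{equation}\label{Wsize}
\E(1+|W|)^k\ll(\log n)^k,\qquad P(|W|>\log^2n)\ll1/n.
\end{equation}

For $z\in J$ put $r(z)=\#\{\omega\in\Omega_z:\omega\subset A\}$ and $r'(z)=|\cW\cap\Omega_z|$. A \emph{pattern} prescribes the value $0$ on a set $J_0\subset J$, possibly empty, and one of the conditions ``$=1$'' or ``$\ge1$'' at each of at most two other points of $J$. Given a pattern, let $E$ and $E'$ be the events that $r$ and $r'$ follow it. Let $\pi\asymp e^{-\lambda|J_0|}$ be the probability that independent Poisson variables of mean $\lambda$ follow it. Finally, let $R$ be the event that the members of $\Omega_J$ contained in $A$ are $y$-proper and pairwise disjoint.

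\begin{lemma}\label{plant}
For every pattern,
$$P(E)=\pi(1+O(\vartheta)),\qquad P(R^c\mid E)\ll\vartheta,\qquad d\big((A\mid E),(A_0\cup W\mid E')\big)\ll\vartheta.$$
Moreover, $P(V\mid E')\ll P(V)$ for every event $V$ increasing in $\cW$.
\end{lemma}
\begin{proof}
For $z\in J$, \eqref{root} gives
\begin{equation}\label{small}
\sum_{\tau\in\Omega_z^*}w(\tau)p_{\min\tau}\ll n^{-1/s}\sum_{a\le z/2}p_a^2\ll n^{-1/s}\log n.
\end{equation}
So $\sum_{\tau\in\cP\cap\Omega_z}v(\tau)=\lambda+O((y/n)^{1/s})$ by Lemma \ref{tech} iv), while each $v(\tau)$ is $O(n^{-1/s})$. Thus $P(r'(z)=0)$ and $P(r'(z)=1)$ equal $e^{-\lambda}$ and $\lambda e^{-\lambda}$, up to $O((y/n)^{1/s})$. By independence, $P(E')=\pi(1+O(\vartheta))$. The event $E'$ is contained in the decreasing event $\{r'=0\text{ on }J_0\}$, of probability $O(\pi)$, so Harris's inequality gives the last assertion.

Let $R'$ be the event that no $\tau\in\cW$ meets $A_0$ or satisfies $\tau\sim\omega$ for some $\omega\in\Omega_J$ with $\omega\subset A_0\cup W$. By Harris's inequality, $P(X\subset A_0)\le w(X)$ for every $X$. The set $\omega\setminus(\tau\cup W)$ does not depend on whether $\tau\in\cW$. Hence, by \eqref{small}, \eqref{Wsize} and Lemma \ref{tech} iii),
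$$P(R'^c)\ll\sum_{\tau\in\cP}w(\tau)\Big(p_{\min\tau}+\E\sum_{\omega\in\Omega_J,\ \omega\sim\tau}w(\omega\setminus(\tau\cup W))\Big)\ll\vartheta.$$
As $R'^c$ is increasing in $\cW$ for fixed $A_0$, also $P(R'^c\mid E')\ll\vartheta$. Lemma \ref{tech} iii) and iv) give $P(R^c)\ll\vartheta$.

On $R'$, the members of $\Omega_J$ contained in $A_0\cup W$ are exactly those of $\cW$. So $(A_0,\cW)\mapsto A_0\cup W$ is a bijection from the outcomes in $R'$ to the sets $B$ satisfying $R$, and it takes $r'$ to $r$. By the choice of $v$, for such $B$,
$$P(A=B)=\zeta\,P(\{A_0\cup W=B\}\cap R'),\qquad\zeta=P(F)\prod_{\tau\in\cP}(1+v(\tau)).$$
Summing over $B$ gives $\zeta=P(R)/P(R')=1+O(\vartheta)$. Therefore $P(E\cap R)=\pi(1+O(\vartheta))$, and $(A\mid E\cap R)=(A_0\cup W\mid E'\cap R')$.

It remains to show that $P(E\cap R^c)\ll\vartheta\pi$. The event $E_0=\{r=0\text{ on }J_0\}$ contains $E$ and is decreasing, while $R^c$ is increasing. Hence $P(E_0\cap R^c)\ll\vartheta P(E_0)$. Since $E_0$ is itself given by a pattern, $P(E_0\cap R)\ll\pi$. So $P(E_0)\ll\pi$, and we are done.
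\end{proof}

\subsection{Combinatorial lemmas}
In this subsection and the next we suppose that $c_s<c<1/\lambda$, which is enough for Theorem \ref{main} i). ``Long'' means $c$-long, and
$$\alpha=c\lambda=1-1/s+\delta,\qquad\eta=\delta/12,\qquad K=\lceil\log^2n\rceil,\qquad\gamma=1/\log n.$$
With independent variables $t_a$ $(a\le3n)$, uniform between $0$ and $1$, we realize $A^-\subset A\subset A^+$ as
$$A^-=\{a:t_a\le(1-\gamma)p_a\},\qquad A=\{a:t_a\le p_a\},\qquad A^+=\{a:t_a\le Kp_a\}.$$
Let $U$ be the set of $z$ which lie in an interval $I\subset[1,n)$ with $I\cap sA^-=\emptyset$ and $|I|\ge\lfloor c\log z\rfloor$. It has the following property.
\begin{itemize}
\item[$(*)$] If $B_1$ and $B_2$ contain $sA^-$ and $B_1\cap U=B_2\cap U$, then they have the same long gaps ending before $n$.
\end{itemize}
Indeed, the interior of such a gap of either set lies in $U$, and each endpoint lies in $sA^-$ or in $U$.

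For a set $X$ put
$$T(X)=\{z\in U:\ \text{some }\omega\in\Omega_z\text{ meets }X\text{ and lies in }A^+\cup X\}.$$
A set is \emph{$k$-spread} if it contains $k$ points at mutual distances larger than $2c\log n$. For fixed $k$, a set which is not $k$-spread is covered by $O(1)$ intervals of length $O(\log n)$.

\begin{lemma}\label{spread}
Fix $k$. If $X_0\subset X\subset(\sqrt y,3n]$ and $|X|\le K$, then
$$P(X_0\subset A^+,\ T(X)\text{ is $k$-spread})\le P(X_0\subset A^+)\,n^{-k\eta\delta/2+o(1)}.$$
\end{lemma}
\begin{proof}
Let $z_1,\dots,z_k\in(\sqrt y,n)$ have mutual distances larger than $2c\log n$. If they all lie in $U$, then $sA^-$ misses a union $Q$ of disjoint intervals $I_i\ni z_i$ with $|I_i|=\lfloor c\log z_i\rfloor$. There are $O(\log^kn)$ choices for $Q$. Janson's inequality and Lemma \ref{tech} iii), iv) give
$$P(sA^-\cap Q=\emptyset)\le\exp\big(-(1-\gamma)^s\lambda|Q|+o(1)\big)\ll\prod_iz_i^{-\alpha}.$$
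The event that the $z_i$ lie in $U$ is increasing in $(t_a)$, and the event that a given set lies in $A^+$ is decreasing. By Harris's inequality, the probability in the lemma is at most
$$n^{o(1)}P(X_0\subset A^+)\sum\ \prod_{i=1}^kz_i^{-\alpha}\,w\big(\omega_i\setminus(X\cup\omega_1\cup\dots\cup\omega_{i-1})\big),$$
where the sum is over $z_i>\sqrt y$ and $\omega_i\in\Omega_{z_i}$ meeting $X$. Apply Lemma \ref{tech} ii) for $i=k,\dots,1$ in turn.
\end{proof}

We say that $z'$ \emph{spoils} a set $\tau$ if $\tau$ meets some $\omega\in\Omega_{z'}$ with $\omega\subset A^+$. A \emph{switch} for $z$ is a set $\tau\in\Omega_z^*$, contained in $A^+$, which is spoiled by no $z'\in(U\cup J)\setminus\{z\}$.

\begin{lemma}\label{switch}
With probability $1-O(n^{-5})$, every $z\in(y,n)$ has a switch.
\end{lemma}
\begin{proof}
Fix $z$, and call \emph{candidates} the $\sqrt y$-proper members of $\Omega_z$ contained in $A^+$. We claim that, for a large constant $k$, each of the following holds with probability $1-O(n^{-6})$.
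\begin{itemize}
\item[a)] There are at least $(1-e^{-\lambda})K/2$ pairwise disjoint candidates.
\item[b)] No $z'\le3n$ with $z'\ne z$ spoils $sk$ pairwise disjoint candidates.
\item[c)] The set of $z'\in U$ which spoil a candidate is not $k$-spread.
\end{itemize}
By b) and c), only $O(\log n)=o(K)$ of the candidates in a) are spoiled by elements of $(U\cup J)\setminus\{z\}$. So the claim proves the lemma.

a) The set $A^+$ stochastically dominates the union of $K$ independent copies of $A$. In each copy in turn we look for a $\sqrt y$-proper member of $\Omega_z$ disjoint from the union $X$ of those already chosen. By \eqref{root}, the sets meeting $X$ have total weight $\ll\sum_{a\in X}p_a=o(1)$. By Janson's inequality and Lemma \ref{tech}, each search succeeds with conditional probability at least $1-e^{-\lambda}-o(1)$. Chernoff's bound gives a).

b) Suppose that $z'$ spoils $sk$ disjoint candidates. A member of $\Omega_{z'}$ meets at most $s$ of them. So we can choose greedily $k$ pairs $\tau_i\sim\omega_i$ of subsets of $A^+$, with $\tau_i\in\Omega_z^*$, $\omega_i\in\Omega_{z'}$, and $\tau_i$ disjoint from $X_i=\bigcup_{j<i}(\tau_j\cup\omega_j)$. The expected number of such systems is at most
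$$\sum\ \prod_{i=1}^kK^{2s}w(\tau_i)\,w(\omega_i\setminus(\tau_i\cup X_i))\le n^{-k\eta/s+o(1)},$$
by Lemma \ref{tech} iii). Now sum over $z'$.

c) If c) fails, then $T(X)$ is $k$-spread for a union $X$ of $k$ candidates, not necessarily distinct. Apply Lemma \ref{spread} with $X_0=X$ and sum over the $k$-tuples. The probability is at most $n^{-k\eta\delta/2+o(1)}$ times the $k$-th moment of the number of candidates. This moment is $O(K^{sk})$ by Lemmas \ref{mom} and \ref{tech} i).
\end{proof}

Let $\cG(B)$ be the set of long gaps of $sB$ which end before $n$. The next lemma is the main step. The second moment computation at the end of its proof is modelled on that of Miller and Peres \cite[Proposition 3.2]{MP}.

\begin{lemma}\label{key}
For every pattern, $H^2\big((\cG(A)\mid E),\cG(A)\big)\ll n^{3\eta-1/s}$.
\end{lemma}
\begin{proof}
Since the empty pattern is allowed, it is enough to compare $(\cG(A)\mid E)$ with $\cG(A_0)$. By Lemma \ref{plant}, it is then enough to compare the laws of $\cG(A\cup W)$ and $\cG(A)$ under $\widetilde P=P(\,\cdot\mid F\cap E')$. Under $\widetilde P$, the family $\cW$ is still independent of $(t_a)$.

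\emph{Step 1: exceptional events.} For $z<n$ let $\theta_z$ be the $P$-probability, given $A^+$, that some $\omega\in\Omega_z$ meets $W$ and lies in $A^+\cup W$. As $z\notin J$, such an $\omega$ satisfies $\omega\sim\tau$ for some $\tau\in\cW$. Hence $\theta_z\le2^s\E(Y_z\mid A^+)$, where
$$Y_z=\sum_{\tau\in\cP}\ \sum_{\omega\in\Omega_z,\ \omega\sim\tau}w(\tau)\mathbf 1_{\omega\setminus(\tau\cup W)\subset A^+}.$$
Apply Lemmas \ref{mom} and \ref{tech} iii) for fixed $W$, and then \eqref{Wsize}. This gives $\E\theta_z^k\ll\E Y_z^k\le n^{-k/s+o(1)}$ for every fixed $k$. Call the pair $(A^-,A^+)$ \emph{good} if every $z\in(y,n)$ has a switch and satisfies $\theta_z\le\vartheta$. By Markov's inequality and Lemma \ref{switch}, the pair is good with probability $1-O(n^{-5})$.

Fix a large $k$. Call $W$ \emph{tame} for the pair if $T(W)$ is not $k$-spread and, for each $z<n$, at most $y$ members of $\Omega_z$ lie in $A^+\cup W$. A fixed $W\subset(y,3n]$ with $|W|\le K$ is tame with probability $1-O(n^{-5})$. For the first condition this is Lemma \ref{spread} with $X_0=\emptyset$. For the second, every fixed moment of the count is $n^{o(1)}$, by Lemmas \ref{mom} and \ref{tech} i).

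By Lemma \ref{plant} and \eqref{Wsize} we have $P(F)\gg n^{-4}$ and $P(|W|>K\mid E')\ll1/n$. So, with $\widetilde P$-probability $1-O(1/n)$, the pair is good and $W$ is tame.

\emph{Step 2: replacing $W$ by switches.} For each good pair choose a switch $\tau_z$ for every $z\in U\cap(y,n)$. By definition, these switches are pairwise disjoint. For tame $W$ put
$$Z=\{z\in U:\ \text{some }\omega\in\Omega_z\text{ meets }W\text{ and lies in }A\cup W\}.$$
Then $Z\subset T(W)\subset(y,n)$ and $s(A\cup W)\cap U=(sA\cap U)\cup Z$. Cut the integers into blocks of length $\lfloor c\log y\rfloor$. Let $Z'$ consist of the least and the greatest element of $Z$ in each block which meets $Z$. By tameness, $|Z'|=O(1)$. Define
$$A_1=A\cup\bigcup_{z\in Z'}\tau_z.$$
As $A_1\subset A^+$, the definition of a switch gives $sA_1\cap U=(sA\cap U)\cup Z'$.

Deleting the points of $Z\setminus(Z'\cup sA)$ from $s(A\cup W)$ changes no long gap, since each of them lies between two points of $Z'$ which exceed $y$ and differ by less than $c\log y$. The resulting set contains $sA^-$ and agrees with $sA_1$ on $U$. By $(*)$,
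$$\cG(A\cup W)=\cG(A_1).$$
If the pair is not good or $W$ is not tame, put $A_1=A$. It remains to prove that $H^2(A_1,A)\ll n^{3\eta-1/s}$ under $\widetilde P$.

\emph{Step 3: the second moment.} Fix a good pair, let $\Sigma=\bigcup_z\tau_z\setminus A^-$, and condition also on $A\setminus\Sigma$. By convexity it suffices to bound the conditional value of $H^2$. No element of $J$ spoils a switch, so the conditioning determines whether $F$ holds. Hence, under $\widetilde P$, the set $\sigma=A\cap\Sigma$ is independent of $W$ and has a product law $\nu$. Each element is present with a probability which is less than $1$ and at least $\gamma/K$.

Write $A_1\cap\Sigma=\Phi_W(\sigma)$. For fixed $W$, let $f_W$ be the density of the law of $\Phi_W(\sigma)$ with respect to $\nu$. For tame $W$ put $C_W=\bigcup_{z\in T(W)}\tau_z$, and let $D_W$ be the union of $C_W$ and of all $\omega\in\Omega_{T(W)}$ contained in $A^+\cup W$. For other $W$ put $C_W=D_W=\emptyset$. Then $|C_W|\ll\log n$ and $|D_W|\ll y\log n$.

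The map $\Phi_W$ adds to $\sigma$ at most $j=O(1)$ elements of $C_W$, and which ones it adds depends only on $\sigma\cap D_W$. So $f_W$ depends only on the coordinates in $D_W$. Counting preimages, we also get
$$f_W\le(1+|C_W|)^j(K/\gamma)^j\le n^{o(1)}.$$
Let $W'$ be an independent copy of $W$. If $C_W\cap D_{W'}=\emptyset$, then
$$\int f_Wf_{W'}\,d\nu=\int f_{W'}\circ\Phi_W\,d\nu=\int f_{W'}\,d\nu=1.$$
In any case this integral is at most $n^{o(1)}$. Given $W'$, at most $|D_{W'}|$ switches $\tau_z$ meet $D_{W'}$. For each of them, the event $z\in T(W)$ has probability $\ll\theta_z\le\vartheta$, by the last assertion of Lemma \ref{plant}. The conditional value of $H^2(A_1,A)$ is therefore at most
$$\E_{W,W'}\int f_Wf_{W'}\,d\nu-1\le n^{o(1)}y\vartheta\ll n^{3\eta-1/s},$$
as required.
\end{proof}

\subsection{Proof of part i)}
For a set $B$, let $L_m(B)$ be the length of the long gap of $B$ ending at $m$, or $0$ if there is none. The law $q_m$ of $L_m(S)$ is given by
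\begin{equation}\label{q}
q_m(\ell)=(1-e^{-\lambda})^2e^{-\lambda(\ell-1)}\qquad(c\log m<\ell<m),
\end{equation}
the remaining mass being at $0$. Let $L_m^*$ be independent variables with these laws. We apply Lemma \ref{chain} to $L_m=L_m(sA)$. Let $m$ be large and write $\Pi=(L_1,\dots,L_{m-1})$.

Suppose that $c\log m<\ell\le(3/\lambda)\log m$, and take $n=m-\ell$, $J=[n,m]$. The event $L_m=\ell$ is given by a pattern, so $P(L_m=\ell)=q_m(\ell)(1+O(\vartheta))$. Lemma \ref{key} controls the influence of this event on $(L_j)_{j<n}$.

The remaining coordinates of $\Pi$ are rarely nonzero. By Lemma \ref{plant}, $P(L_j\ne0)\ll m^{-\alpha}$ for $n\le j<m$. Given $L_m=\ell$, only $L_n$ can be nonzero among them. This requires $\lfloor c\log n\rfloor$ more missing integers, so it has conditional probability $O(m^{-\alpha})$, by Lemma \ref{plant} again. Since $\alpha>1/s$, we obtain
$$H^2\big((\Pi\mid L_m=\ell),\Pi\big)\ll m^{3\eta-1/s}.$$
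Put $u_\ell=P(L_m=\ell\mid\Pi)$. Bayes' formula gives
$$\E\big(\sqrt{u_\ell}-\sqrt{P(L_m=\ell)}\big)^2=P(L_m=\ell)\,H^2\big((\Pi\mid L_m=\ell),\Pi\big).$$
Hence $\E(\sqrt{u_\ell}-\sqrt{q_m(\ell)})^2\ll q_m(\ell)m^{3\eta-1/s}$. The values $\ell>(3/\lambda)\log m$ have total probability $O(m^{-3})$, both under $q_m$ and, by Lemma \ref{plant}, for $L_m$. Thus
$$\E\sum_{\ell\ne0}\big(\sqrt{u_\ell}-\sqrt{q_m(\ell)}\big)^2\ll m^{-\alpha+3\eta-1/s}=m^{-1-3\delta/4}.$$
For the term $\ell=0$, put $u=1-u_0$ and $q=1-q_m(0)\le1/2$. Then
$$(\sqrt{1-u}-\sqrt{1-q})^2\le2(u-q)^2\le8(\sqrt u-\sqrt q)^2\le8\sum_{\ell\ne0}\big(\sqrt{u_\ell}-\sqrt{q_m(\ell)}\big)^2.$$
So $\E h_m\ll m^{-1-3\delta/4}$, and Lemma \ref{chain} yields
\begin{equation}\label{tv}
d\big((L_m(sA))_{m>x},(L_m^*)_{m>x}\big)\ll x^{-\delta/4}.
\end{equation}

The same argument applies to $S$, with independence in place of Lemmas \ref{plant} and \ref{key}. So \eqref{tv} also holds for $S$. By the triangle inequality and Theorem \ref{gold}, we can couple $(L_m(sA))$ and $(L_m(S))$ so that they differ beyond $x$ with probability $O(x^{-\delta/4})$, for every $x$. Finally we sample $A$ and $S$ from their conditional laws given these sequences. \qed

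\subsection{Proof of part ii)}
Let $0<c\le c_s$. For a large integer $x$ put
$$h=\lceil c_s\log 3x\rceil,\qquad I_m=(m,m+h],\qquad\mu=xe^{-\lambda h}\asymp x^{1/s},$$
and let $N_x(B)$ be the number of $m\in(x,2x]$ with $I_m\cap B=\emptyset$. If $B$ is infinite and $x$ is large, each such $I_m$ lies inside a gap $b<b'$. This gap is $c$-long: if $b'\le3x$ use $b'-b>h$, and otherwise use $b'-b>b'/3$. So, for large $x$, $N_x(B)$ is determined by the $c$-long gaps which end beyond $x$.

Call $B$ \emph{regular at $x$} if $|N_x(B)-\mu|\le\sqrt{\mu h}$. The variable $N_x(S)$ has mean $\mu$ and variance at most $x\sum_{|j|<h}e^{-\lambda(h+|j|)}\ll\mu$. By Chebyshev's inequality and the Borel--Cantelli lemma, $S$ is almost surely regular at $2^{j^2}$ for all large $j$. We shall prove that
\begin{equation}\label{irr}
P(sA\text{ is regular at }x)\to0.
\end{equation}
Then $sA$ almost surely fails to be regular at infinitely many of the points $2^{j^2}$, and both assertions of ii) follow.

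Let $\cM$ be the set of $m\in(x,2x]$ with $\sum_{z\in I_m}r(z)=1$. For $m\in\cM$, let $\omega_m$ be the unique member of $\Omega_{I_m}$ contained in $A$. We use Lemma \ref{plant} with $n=x$ and $\eta=1/(5s)$, summing over the positions of the represented integers. It gives $P(m\in\cM)\sim\lambda he^{-\lambda h}$ and, uniformly for $|m-m'|\ge h$,
\begin{gather*}
P(m,m'\in\cM)\sim(\lambda he^{-\lambda h})^2,\\
P(m,m'\in\cM,\ \omega_m\cap\omega_{m'}\ne\emptyset)\ll\vartheta h^2e^{-2\lambda h},
\end{gather*}
the last event being contained in $R^c$. By Chebyshev's inequality, $|\cM|\sim\lambda h\mu$ in probability. Moreover, the number $V$ of pairs $(m,m')\in\cM^2$ with $\omega_m\cap\omega_{m'}\ne\emptyset$ satisfies
$$\E V\ll h^2\mu+\vartheta h^2\mu^2\ll x^{1/s+2\eta}.$$

We now thin $A$ slightly. Fix $k$, put $t=x^{-1/(2s)}h^{-1/4}$, and take new independent variables $u_a$, uniform between $0$ and $1$. For $0\le i\le k$ let $A^{(i)}=\{a\in A\cap[1,3x]:u_a>it\}$. By subadditivity,
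\begin{equation}\label{thin}
H^2(A^{(i)},A^{(0)})\ll t^2\sum_{a\le3x}p_a\ll h^{-1/2}.
\end{equation}
For $i\ge1$, the difference $N_x(sA^{(i)})-N_x(sA^{(i-1)})$ is at least
$$M_i=\#\Big\{m\in\cM:\ (i-1)t<\min_{a\in\omega_m}u_a\le it\Big\}.$$
Given $A$, the mean of $M_i$ is at least $t|\cM|/2$ and its variance is at most $stV$. We have $th\mu\asymp\sqrt\mu\,h^{3/4}$ and $t\,\E V=o(\mu)$. So, with probability $1-o(1)$, all the $M_i$ exceed $2\sqrt{\mu h}$. In that case at most one of the $k+1$ sets $sA^{(i)}$ is regular at $x$. By \eqref{thin},
$$(k+1)P(sA\text{ is regular at }x)\le1+o(1).$$
Since $k$ is arbitrary, this proves \eqref{irr} and completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{max}}

Fix $c_s<c<1/\lambda$. By \eqref{tv} and Theorem \ref{gold} we may assume that, almost surely, $L_m(sA)=L_m^*$ for all large $m$. Put $\rho_k=(1-e^{-\lambda})e^{-\lambda k}$. For integers $k\ge\lfloor c\log m\rfloor$, \eqref{q} gives
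\begin{equation}\label{tail}
P(L_m^*>k)=\max(\rho_k-\rho_{m-1},0).
\end{equation}

i) Suppose first that $\psi(m)\ge c\log m$ for all large $m$. Then the assertion follows from \eqref{tail} and the Borel--Cantelli lemmas for independent events. Otherwise put $\psi_1(m)=\max(\psi(m),c\log m)$. By monotonicity, $\sum_{j\le m}e^{-\lambda\psi_1(j)}\ge m^{1-c\lambda}$ for infinitely many $m$. So both series diverge, and we apply the first case to $\psi_1\ge\psi$.

ii) and iii) The upper limit follows from i) with $\lambda\psi(m)=\log m+(1\pm\varepsilon)\log\log m$. We prove the other two assertions for $G^*(x)=\max_{m\le x}L_m^*$. This suffices, because the lower limit shows that eventually $G^*(x)>c\log x$, whence $G(x)=G^*(x)$ for all large $x$, almost surely.

By \eqref{tail} and independence, uniformly for $c\log x\le k\le\log^2x$,
\begin{equation}\label{law}
P(G^*(x)\le k)=\exp\big(-(1+o(1))\rho_kx\big).
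\end{equation}
This gives ii) in that range, and monotonicity in $k$ gives it for the other $k$.

Let $0<\varepsilon<1$, $x_k^\pm=\lfloor(1\pm\varepsilon)\rho_k^{-1}\log k\rfloor$ and $f(x)=\log x-\log\log\log x$. The function $f$ is eventually increasing, and
$$\lambda k-f(x_k^\pm)=\log(1-e^{-\lambda})-\log(1\pm\varepsilon)+o(1).$$
By \eqref{law}, $P(G^*(x_k^\pm)\le k)=k^{-(1\pm\varepsilon)+o(1)}$. So almost surely $G^*(x_k^+)>k$ for all large $k$. Thus $G^*(x)=k$ implies $x<x_k^+$ for large $x$, and
$$\liminf_{x\to\infty}\,(\lambda G^*(x)-f(x))\ge\log(1-e^{-\lambda})-\log(1+\varepsilon).$$

In the other direction, let $k_j=\lfloor j^{1+\varepsilon}\rfloor$ and $y_j=x_{k_j}^-$. For large $j$, the events $\{L_m^*\le k_j\text{ for }y_{j-1}<m\le y_j\}$ are independent, with probabilities at least $j^{-1+\varepsilon^2+o(1)}$. So infinitely many of them occur. Also
$$P(G^*(y_{j-1})>k_j)\le y_{j-1}\rho_{k_j}\le e^{-\lambda(k_j-k_{j-1})}\log k_j,$$
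which is summable. Hence, almost surely, $G^*(y_j)\le k_j$ infinitely often, and the lower limit is at most $\log(1-e^{-\lambda})-\log(1-\varepsilon)$. We conclude by letting $\varepsilon\to0$. \qed

\end{document}
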